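\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Kb}{\overline K}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathsf d}
\newcommand{\hn}{h_{\mathrm{nv}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\setcounter{tocdepth}{1}

\title[Small points and the series of the logarithm]
{A short proof of quantitative equidistribution for points of small
height on the projective line}
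\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Favre and Rivera-Letelier on the
equidistribution of points of small adelic height, at every place and with
its rate. If $\delta$ is the chordal distance, the kernel $1-\delta^2$ is
both nonnegative and positive semidefinite, on the Berkovich line as well as
on the Riemann sphere. We expand $-\log\delta$ in powers of this kernel and
truncate the series. This replaces the positivity theorem for the energy and
the energy estimates for regularized measures, and it treats finite and
infinite places together.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The aim of this note is to derive the equidistribution of Galois orbits of
small height on the projective line, together with its error term, from the
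Taylor series of the logarithm.

Equidistribution of small points was discovered by Szpiro, Ullmo and
Zhang~\cite{SUZ} on abelian varieties, and then proved by Bilu~\cite{Bilu} on
tori. On the projective line, the statement at all places is due
independently to Baker and Rumely~\cite{BR}, Chambert-Loir~\cite{CL}, and
Favre and Rivera-Letelier~\cite{FRL}. The last of these papers also gives a
rate of convergence.

The known proofs are of two kinds. Those of~\cite{SUZ,CL,Yuan} use arithmetic
intersection theory. The others use potential theory, developed once over
$\C$ and once over $\C_p$. The argument of~\cite{BR} rests on an energy
minimization principle and gives no rate. That of~\cite{FRL} first identifies
the energy of a measure of mass zero with a Dirichlet integral, for potentials
that are merely continuous. It then smears out each point of the orbit and
estimates the resulting change in energy. This scheme has been refined, for
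instance in~\cite{Okuyama,Fili}. The shortest version we know is the complex
estimate of Gauthier and Vigny~\cite[\S3]{GV}, which quotes the first step
from~\cite{FRL} and carries out the second with measures on small circles.

The proof below needs neither step, nor the minimization principle.
Positivity comes from a sum of squares, and the measures whose energy we take
are never modified. The two kinds of places are distinguished only in a few
explicit verifications.

\subsection{Places and adelic heights}
We use the definitions of~\cite{FRL}. Let $K$ be a number field. For a place
$v$ of $K$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of
$\Q$, and put $N_v=[K_v:\Q_v]/[K:\Q]$. Let $\C_v$ be the completion of an
algebraic closure of $K_v$, and fix an embedding $\Kb\subset\C_v$ over $K$.

Let $X_v$ be the Riemann sphere if $v$ is infinite, and the Berkovich
projective line over $\C_v$ if $v$ is finite. The points of
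$\PP^1(\C_v)\subset X_v$ are called \emph{classical}. At a finite place,
$|x-y|_v$ also denotes the usual extension of the distance to
$X_v\setminus\{\infty\}$, that is, the Hsia kernel, written $\sup\{x,y\}$
in~\cite{FRL}. The Laplacian is normalized by
$\Delta\log|\cdot-a|_v=[a]-[\infty]$. Let $\lambda_v$ be the uniform
probability measure on the unit circle if $v$ is infinite, and the Dirac mass
at the Gauss point $\zeta$ if $v$ is finite. For signed measures
$\sigma,\sigma'$ put
\[
(\sigma,\sigma')_v=-\iint\log|x-y|_v\,d\sigma(x)\,d\sigma'(y),
\]
the integral being over pairs $x,y\ne\infty$ outside the \emph{classical
diagonal} $\{(z,z):z\in\PP^1(\C_v)\}$. We write $[F]$ for the uniform
probability measure on a finite set $F$. A \emph{Galois set} is a nonempty
finite subset of $\PP^1(\Kb)$ stable under $\Gal(\Kb/K)$.

\begin{definition}
An \emph{adelic measure} $\rho$ is a family of probability measures
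$\rho_v=\lambda_v+\Delta g_v$ on the spaces $X_v$, where each \emph{potential}
$g_v$ is continuous and $\rho_v=\lambda_v$ for all but finitely many $v$. The
height of a Galois set $F$ is
\[
h_\rho(F)=\frac12\sum_v N_v\,([F]-\rho_v,[F]-\rho_v)_v ,
\]
and the height of a point is that of its Galois orbit.
\end{definition}

The naive height is denoted by $\hn$, and $\hn(F)$ is its average over $F$.

The spherical distance $\dist$ on $\PP^1(\C_v)$ is the geodesic distance of
$|dz|/(1+|z|^2)$ if $v$ is infinite, and the chordal distance if $v$ is
finite. H\"older conditions and the Lipschitz constant $\Lip(\varphi)$ refer
to $\dist$ and involve classical points only. If $v$ is infinite and $\varphi$
is of class $\cC^1$, put
$\langle\varphi,\varphi\rangle=\frac1{2\pi}\int_\C|\nabla\varphi|^2$. If $v$
is finite, a continuous function $\varphi$ on $X_v$ is \emph{of class $\cC^1$}
if it is locally constant outside a subtree made of finitely many closed
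segments of finite length, and is $\cC^1$ on each of these segments. Then
$\langle\varphi,\varphi\rangle$ is the integral of $(\varphi')^2$ over this
subtree, with respect to length.

\subsection{Main results}
Fix an adelic measure $\rho$.

\begin{theorem}\label{T1}
The function $h_\rho-\hn$ is bounded on $\PP^1(\Kb)$. For each $\e>0$, only
finitely many points satisfy $h_\rho<-\e$.
\end{theorem}

\begin{theorem}\label{T2}
Let $(F_j)$ be pairwise distinct Galois sets with $\limsup h_\rho(F_j)\le0$.
Then $h_\rho(F_j)\to0$, and $[F_j]\to\rho_v$ weakly on $X_v$ for every
place~$v$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that every $g_v$ is $\kappa$-H\"older, where $0<\kappa\le1$. There is
a constant $C$, depending only on $K$ and $\rho$, with the following property.
For every place $v$, every function $\varphi$ of class $\cC^1$ on $X_v$, and
every Galois set $F$ of cardinality $n$,
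\[
\left|\int\varphi\,d([F]-\rho_v)\right|\le
\frac{\Lip(\varphi)}{n^{1/\kappa}}
+\left(\frac{2h_\rho(F)}{N_v}+C\,\frac{\log 2n}{n}\right)^{1/2}
\langle\varphi,\varphi\rangle^{1/2},
\]
the quantity in parentheses being nonnegative.
\end{theorem}

\begin{corollary}\label{C}
Under the same hypotheses, if $v$ is infinite then, for a larger $C$,
\[
\left|\int\varphi\,d([F]-\rho_v)\right|\le
\left(\frac{h_\rho(F)}{N_v}+C\,\frac{\log 2n}{n}\right)^{1/2}\Lip(\varphi).
\]
\end{corollary}

We write $\log 2n$ rather than $\log n$ only in order to include $n=1$.

\begin{remark}\label{R}
Theorems~\ref{T1} and~\ref{T2} are Th\'eor\`emes 1, 2 and 6 of~\cite{FRL}.
Theorem~\ref{T3} and Corollary~\ref{C} are the correct forms of
Th\'eor\`emes 7 and 3. In the arXiv text, to which we refer throughout, these
two estimates are printed with coefficient $1$ in front of $h_\rho(F)$ and
without the square roots, which are lost in an application of the
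Cauchy--Schwarz inequality. \emph{As printed they are false}; see
\S\ref{S-example}. The authors have published a corrigendum~\cite{FRLc}, and
later work states the estimate with exponent $1/2$; see
\cite[Theorem~3.1]{DNS} and~\cite{GV}. We also show in \S\ref{S-example} that
the coefficient $2/N_v$ in Theorem~\ref{T3} cannot be lowered at any place.
We do not revisit the dynamical applications given in~\cite{FRL}.
\end{remark}

\subsection{Strategy of the proof}
Let $\delta$ be the chordal distance and put $q=1-\delta^2$. Then
\[
-\log\delta=\sum_{k\ge1}\frac{q^k}{2k}.
\]
Each term is positive in two senses. It is a nonnegative function, so the tail
of the series may be dropped from the self-energies of $F$ and of $\rho_v$. It
is also a positive semidefinite kernel, so what remains is a sum of squares of
moments of $[F]-\rho_v$. Keeping $L$ terms costs about $(\log L)/n$ on the
diagonal. The only other error is the tail in the mixed term, which tends to
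zero by Dini's theorem. Small height therefore forces every moment to be
small, and the Stone--Weierstrass theorem gives equidistribution. For the rate
we replace Dini's theorem by Jensen's formula, and Stone--Weierstrass by
Cauchy--Schwarz.

Several ingredients are borrowed. The summation over places, the use of
Northcott's theorem and the final appeal to Cauchy--Schwarz
follow~\cite{FRL}. Replacing a Green function by a bounded positive kernel is
the idea of Elkies' lemma \cite[Ch.~VI, \S5]{Lang}, where the heat flow is
used; Baker and Petsche~\cite{BP} apply it to small points on elliptic curves.
On Euclidean spheres, the positivity of powers of the inner product is
classical~\cite{Schoenberg}. Closest to our expansion are those of Bilyk and
Brauchart~\cite{BB} and Brauchart~\cite{Brauchart}, who use such powers to
bound discrepancies and logarithmic energies on spheres from below. The
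embedding of a tree in a Hilbert space by indicator functions of segments is
also classical (see~\cite{Haagerup}), as is the use of Stone--Weierstrass for
kernels given by power series (see~\cite{Steinwart}). What we have not found
in the literature is the use of the variable $q$, which has both kinds of
positivity at every place, to prove the adelic theorem.

\subsection{Plan of the article}
Section~\ref{S-local} concerns a single place and ends with the key
inequality. In Section~\ref{S-global} we sum this inequality over the places,
prove the three theorems, and give the examples announced in Remark~\ref{R}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The chordal kernel}\label{S-local}

In this section the place $v$ is fixed and omitted from the notation. Thus
$\rho=\lambda+\Delta g$ is a probability measure on $X$, with $g$ continuous.
Signed measures are finite and Borel. For a kernel $H$ on $X\times X$ we write
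\[
H\sigma(x)=\int H(x,y)\,d\sigma(y),\qquad
H(\sigma,\sigma')=\iint H\,d\sigma\,d\sigma'.
\]

\subsection{Generalities and notation}
Put $\ell(x)=\frac12\log(1+|x|^2)$ if $v$ is infinite and $\ell(x)=\log^+|x|$
if $v$ is finite, with the convention $\ell(\infty)=0$. For real $r>0$, let
$\ell(r)$ be the value of $\ell$ where $|x|=r$. Define a symmetric kernel $G$
by $G(\infty,\infty)=+\infty$ and
\[
G(x,y)=-\log|x-y|+\ell(x)+\ell(y),\qquad G(x,\infty)=\ell(x)
\qquad(x,y\neq\infty).
\]
On classical points, $e^{-G}$ is the chordal distance. We use the following
basic facts; see \cite[Ch.~1--5]{BRbook} and \cite[Ch.~3]{Ransford}.

\begin{itemize}
\item[(a)] The space $X$ is compact and metrizable, and the classical points
are dense. The kernel $G\colon X\times X\to[0,+\infty]$ is Borel, continuous
in each variable, and infinite exactly on the classical diagonal. Both $G$ and
$\dist$ are invariant under a group of homeomorphisms of $X$ that is
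transitive on classical points, namely $\mathrm{PU}(2)$, or $\mathrm{PGL}_2$
of the valuation ring of $\C_v$.

\item[(b)] If $v$ is finite, $X$ is a tree and $G(x,y)$ is the length of
$[\zeta,x]\cap[\zeta,y]$. Every segment $[\zeta,x)$ lies in the union of the
countably many rays $[\zeta,a)$, $a\in\PP^1(\Kb)$.

\item[(c)] Let $\gamma_r$ be the uniform probability measure on the circle
$|z|=r$ if $v$ is infinite, and the Dirac mass at the point given by the disc
$|z|\le r$ if $v$ is finite. Then $G\gamma_r(\infty)=\ell(r)$ and
\[
G\gamma_r(y)=\ell(y)+\ell(r)-\log\max\{r,|y|\}\qquad(y\ne\infty).
\]
In particular $G\lambda=G\gamma_1$ is Lipschitz, and is zero if $v$ is finite.

\item[(d)] The kernel $G$ inverts $-\Delta$. We need this in two cases.
First, $G\rho=G\lambda-g+\mathrm{const}$, so that $G\rho$ is finite and
continuous. Second, call $\varphi$ \emph{elementary} if it is smooth ($v$
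infinite), or of class $\cC^1$ and piecewise affine on its subtree ($v$
finite). Then $\nu=-\Delta\varphi$ has a smooth density, or is a finite
combination of Dirac masses at nonclassical points. Hence $G|\nu|$ is bounded,
and
\[
\nu(X)=0,\qquad G\nu=\varphi+\mathrm{const},\qquad
\int\varphi\,d\nu=\langle\varphi,\varphi\rangle.
\]
\end{itemize}

At an infinite place, the inversion in (d) is the Riesz representation. At a
finite place it is the definition of $\Delta$ on nonclassical points, and it
extends to a classical point $x$ by monotone convergence along $[\zeta,x)$.
The last formula in (d) is an ordinary integration by parts.

\subsection{Positivity}
Put $q=1-e^{-2G}$. Then $0\le q\le1$ and, everywhere on $X\times X$,
\begin{equation}\label{e-series}
G=\sum_{k\ge1}\frac{q^k}{2k}.
\end{equation}

\begin{proposition}\label{P-pos}
For every signed measure $\sigma$, every $k\ge1$ and all
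$a_1,\dots,a_k\in X$,
\[
q^k(\sigma,\sigma)\ \ge\
\left(\int q(x,a_1)\cdots q(x,a_k)\,d\sigma(x)\right)^2\ \ge\ 0.
\]
Moreover, the functions $q(\cdot,a)$, $a\in X$, separate the points of $X$.
\end{proposition}

The reason is that $q$ is an inner product.

\begin{lemma}\label{L-gram}
There are a $\sigma$-finite measure space $(S,m)$ and a bounded measurable
real function $(x,s)\mapsto f_x(s)$ on $X\times S$ such that
$q(x,y)=\int f_xf_y\,dm$, and such that the map $x\mapsto f_x\in L^2(m)$ is
injective.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P-pos}]
In $L^2(m)$ we have $\|f_x\|^2=q(x,x)\le1$. Define a function on $S^k$ by
$M(s_1,\dots,s_k)=\int f_x(s_1)\cdots f_x(s_k)\,d\sigma(x)$. Since
$\int|f_xf_y|\,dm\le1$, Fubini's theorem gives
\[
q^k(\sigma,\sigma)=\int M^2\,dm^{\otimes k},\qquad
\int\prod_i q(x,a_i)\,d\sigma(x)=\int M\prod_i f_{a_i}(s_i)\,dm^{\otimes k}.
\]
The inequality follows by Cauchy--Schwarz. If $q(x,\cdot)=q(y,\cdot)$, then
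$\|f_x-f_y\|^2=q(x,x)-2q(x,y)+q(y,y)=0$, so $x=y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-gram}]
If $v$ is infinite, identify $X$ with the unit sphere of $\R^3$. The chordal
distance is $\frac12\|x-y\|$, so $q(x,y)=\frac12(1+x\cdot y)$. Take
$f_x=(1,x)/\sqrt2\in\R^4$, with counting measure on four points.

If $v$ is finite, let $S$ be the union of the rays in (b). Let $m$ have density
$2e^{-2t}$ with respect to length, where $t$ is the distance to $\zeta$. Let
$f_x$ be the indicator function of $[\zeta,x]\cap S$. It is jointly
measurable, since $s\in[\zeta,x]$ means $G(x,s)=G(s,s)$. By (b),
\[
\int f_xf_y\,dm=\int_0^{G(x,y)}2e^{-2t}\,dt=q(x,y).
\]
Finally $\|f_x-f_y\|^2=m([x,y]\cap S)>0$ if $x\ne y$.
\end{proof}

\subsection{Truncation}
For an integer $L\ge1$, split \eqref{e-series} as $G=A_L+T_L$, where
\[
A_L=\sum_{k\le L}\frac{q^k}{2k},\qquad T_L=\sum_{k>L}\frac{q^k}{2k}.
\]
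Then $T_L\ge0$ and $0\le A_L\le\frac12(1+\log L)$. By
Proposition~\ref{P-pos}, $A_L$ is a positive semidefinite bilinear form on
\emph{all} signed measures, atomic ones included. By (a) and dominated
convergence, $A_L\sigma$ is continuous for every signed measure $\sigma$. Put
\[
\tau(L)=\sup_X\,T_L\rho .
\]

\begin{proposition}\label{P-tail}
We have $\tau(L)\to0$ as $L\to\infty$. If $g$ is $\kappa$-H\"older, then
$\tau(L)=O(L^{-\kappa/2})$.
\end{proposition}

The second assertion depends on the next lemma, which is not used for
Theorems~\ref{T1} and~\ref{T2}.

\begin{lemma}\label{L-jensen}
Let $\sigma$ be a signed measure such that $G|\sigma|$ is bounded and
$u=G\sigma$ is continuous. Suppose that $|u(x)-u(y)|\le c\,\dist(x,y)^\kappa$
for classical $x,y$, where $0<\kappa\le1$. Then, everywhere on $X$,
\[
|T_L\sigma|\le c\,L^{-\kappa/2}+|\sigma(X)|\,L^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P-tail}]
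By (d), the functions $T_L\rho=G\rho-A_L\rho$ are continuous on the compact
space $X$. They decrease pointwise to $0$ by \eqref{e-series} and monotone
convergence, hence uniformly by Dini's theorem. If $g$ is $\kappa$-H\"older,
so is $G\rho$ by (c) and (d), and Lemma~\ref{L-jensen} applies to
$\sigma=\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-jensen}]
The function $T_L\sigma=u-A_L\sigma$ is continuous. By (a) it is enough to
bound it at a classical point, and we may assume that this point is $0$.

For $|y|=r$, the value $q(0,y)$ is $(1+r^2)^{-1}$ if $v$ is infinite and
$\max\{1-r^2,0\}$ if $v$ is finite. So $T_L(0,y)$ is a function $b(r)$, with
$b(\infty)=0$. From $dT_L/dq=q^L/(2-2q)$ we get
\[
p(r):=-r\,b'(r)=
\begin{cases}
(1+r^2)^{-L-1}&\text{if $v$ is infinite,}\\
\max\{1-r^2,0\}^L&\text{if $v$ is finite.}
\end{cases}
\]
In both cases $p$ decreases from $1$ to $0$, so there is a probability measure
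$\omega$ on $(0,\infty)$ with $\omega((r,\infty))=p(r)$. By Tonelli's theorem,
\begin{gather}
T_L(0,y)=\int_{|y|}^\infty p(r)\,\frac{dr}r
=\int\log^+\frac r{|y|}\,d\omega(r),\label{e-mix}\\
\int r^2\,d\omega(r)=\int_0^\infty 2r\,p(r)\,dr\le\frac1L.\label{e-moment}
\end{gather}
By (c), $\log^+(r/|y|)=G(0,y)-G\gamma_r(y)+\ell(r)$ for all $y\in X$.
Integrating against $\sigma$ gives Jensen's formula,
\[
\int\log^+\frac r{|y|}\,d\sigma(y)
=u(0)-\int u\,d\gamma_r+\sigma(X)\,\ell(r).
\]
The support of $\gamma_r$ lies in the closure of the classical disc
$|z|\le r$, on which $\dist(0,z)\le r$. Also $0\le\ell(r)\le r^2$. The right
side is therefore at most $c\,r^\kappa+|\sigma(X)|\,r^2$ in absolute value.
Now integrate against $\omega$, and use \eqref{e-mix}, \eqref{e-moment} and
$\int r^\kappa d\omega\le(\int r^2d\omega)^{\kappa/2}$. The exchanges of
integrals are justified because $G|\sigma|$ is bounded.
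\end{proof}

\subsection{The key result}
For a set $F$ of $n\ge1$ classical points, put
\[
D(F)=\frac1{n^2}\sum_{\substack{x,y\in F\\x\ne y}}G(x,y)
-2\,G([F],\rho)+G(\rho,\rho).
\]

\begin{proposition}\label{P-key}
For every $L\ge1$, the measure $\mu=[F]-\rho$ satisfies
\[
0\le A_L(\mu,\mu)\le D(F)+\frac{1+\log L}{2n}+2\tau(L).
\]
\end{proposition}

\begin{proof}
The first inequality follows from Proposition~\ref{P-pos}. For the second, add
the three inequalities
\begin{align*}
A_L([F],[F])&\le\frac1{n^2}\sum_{x\ne y}G(x,y)+\frac{1+\log L}{2n},\\
A_L(\rho,\rho)&\le G(\rho,\rho),\\
-2A_L([F],\rho)&\le-2\,G([F],\rho)+2\tau(L).
\end{align*}
The first two hold because $A_L\le G$ and $A_L\le\frac12(1+\log L)$, and the
third by the definition of $\tau(L)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adelic heights}\label{S-global}

We restore the index $v$, and $\rho$ is again an adelic measure. Let $\Sigma$
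be the finite set consisting of the infinite places and those where
$\rho_v\ne\lambda_v$. For $v\notin\Sigma$ we have $G_v\rho_v=0$ by (c). Since
$G_v\ge0$, it follows that
\begin{equation}\label{e-good}
\tau_v(L)=0\quad\text{and}\quad D_v(F)\ge0\qquad(v\notin\Sigma).
\end{equation}
Below, $F$ is a Galois set of cardinality $n$, and $\mu_v=[F]-\rho_v$.

\subsection{Heights and moments}
All three theorems come from the following estimate.

\begin{proposition}\label{P-global}
For every place $v$ and every $L\ge1$,
\begin{equation}\label{e-global}
0\le N_v\,A_{L,v}(\mu_v,\mu_v)\le2h_\rho(F)+\eta(L,n),
\end{equation}
where
\[
\eta(L,n)=(|\Sigma|+1)\,\frac{1+\log L}{2n}+2\sum_{w\in\Sigma}\tau_w(L).
\]
\end{proposition}

To prove it we express the height through the quantities $D_v$. Put
$h_0(F)=\sum_vN_v\int\ell_v\,d[F]$, so that
$0\le\hn(F)\le h_0(F)\le\hn(F)+\frac12\log2$.

\begin{lemma}\label{L-height}
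We have $\sum_vN_vD_v(F)\le2h_\rho(F)$, and $h_\rho(F)-\hn(F)$ is bounded
independently of $F$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P-global}]
Multiply the inequality of Proposition~\ref{P-key} at the place $w$ by
$N_w\le1$, and sum over $w\in\Sigma\cup\{v\}$. On the left, discard the
nonnegative terms with $w\ne v$. On the right, use \eqref{e-good} and
Lemma~\ref{L-height}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-height}]
Since $G_v\rho_v$ is finite, $\rho_v$ charges no classical point and
$\int\ell_v\,d\rho_v=G_v\rho_v(\infty)$ is finite. Hence $D_v(F)$ is the
integral of $G_v$ against $\mu_v\otimes\mu_v$ outside the classical diagonal,
and $(\mu_v,\mu_v)_v$ is the integral of $G_v(x,y)-\ell_v(x)-\ell_v(y)$ over
the same set. The integral of $\ell_v(x)+\ell_v(y)$ over $X_v\times X_v$
vanishes, because $\mu_v$ has mass zero. Its integral over the classical
diagonal is $\frac2n\int\ell_v\,d[F]$. Summing over $v$, we obtain
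\begin{equation}\label{e-hD}
2h_\rho(F)=\sum_vN_vD_v(F)+\frac2n\,h_0(F),
\end{equation}
which gives the first assertion.

The product of the differences $x-y$, over distinct
$x,y\in F\setminus\{\infty\}$, lies in $K^*$. The product formula thus gives
$\sum_vN_v\sum_{x\ne y}G_v(x,y)=2n(n-1)h_0(F)$, and \eqref{e-hD} becomes
\[
h_\rho(F)=h_0(F)+\sum_{v\in\Sigma}N_v
\Bigl(\tfrac12G_v(\rho_v,\rho_v)-G_v([F],\rho_v)\Bigr).
\]
The second assertion follows, since each $G_v\rho_v$ is bounded.
\end{proof}

\subsection{Equidistribution of small points}
By Proposition~\ref{P-tail},
\begin{equation}\label{e-eta}
\lim_{L\to\infty}\ \lim_{n\to\infty}\eta(L,n)=0.
\end{equation}
We also note that only finitely many Galois sets have cardinality and height
$h_\rho$ below given bounds. Indeed, by Lemma~\ref{L-height} their elements
have bounded degree and bounded naive height, and Northcott's theorem says
that there are finitely many such points.

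\begin{proof}[Proof of Theorem~\ref{T1}]
The first assertion is contained in Lemma~\ref{L-height}. By \eqref{e-global}
and \eqref{e-eta}, we have $h_\rho(F)\ge-\e$ as soon as $|F|$ is large enough.
So the Galois sets with $h_\rho(F)<-\e$ have bounded cardinality, and are
finite in number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The sets $F_j$ are distinct and their heights are bounded above, so
$|F_j|\to\infty$. By the preceding proof, $h_\rho(F_j)\to0$.

Fix $v$ and $k\ge1$, and put $\sigma_j=[F_j]-\rho_v$. For every $L\ge k$,
Proposition~\ref{P-pos} and \eqref{e-global} give
\[
0\le\frac{N_v}{2k}\,q_v^k(\sigma_j,\sigma_j)\le2h_\rho(F_j)+\eta(L,|F_j|).
\]
Letting $j\to\infty$ and then $L\to\infty$, we find that
$q_v^k(\sigma_j,\sigma_j)\to0$. By Proposition~\ref{P-pos} again,
$\int\varphi\,d\sigma_j\to0$ whenever $\varphi$ is a finite product of
functions $q_v(\cdot,a)$. The same is trivially true for constants. These
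functions span an algebra of continuous functions that separates points. It is
uniformly dense by the Stone--Weierstrass theorem, and $|\sigma_j|(X_v)\le2$.
Hence $\sigma_j\to0$ weakly.
\end{proof}

\subsection{The quantitative version}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $L=\lceil4n^{2/\kappa}\rceil$. Proposition~\ref{P-tail} gives
$\tau_w(L)=O(1/n)$ for $w\in\Sigma$, so $\eta(L,n)=O((\log2n)/n)$. As
$N_v\ge1/[K:\Q]$, inequality \eqref{e-global} yields
\begin{equation}\label{e-A}
0\le A_{L,v}(\mu_v,\mu_v)\le\frac{2h_\rho(F)}{N_v}+C\,\frac{\log2n}n,
\end{equation}
with $C$ independent of $v$ and $F$. We now omit the index $v$.

Suppose first that $\varphi$ is elementary, and put $\nu=-\Delta\varphi$. By
(d), and since $\mu$ has mass zero,
\[
\int\varphi\,d\mu=\int G\nu\,d\mu=A_L(\mu,\nu)+\int T_L\nu\,d\mu .
\]
Lemma~\ref{L-jensen}, applied to $\nu$ with exponent $1$, bounds the last term
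in absolute value by $2\Lip(\varphi)L^{-1/2}\le\Lip(\varphi)\,n^{-1/\kappa}$.
For the other term, Cauchy--Schwarz gives
$A_L(\mu,\nu)^2\le A_L(\mu,\mu)\,A_L(\nu,\nu)$. Since $G|\nu|$ is bounded, we
may integrate \eqref{e-series} term by term against $\nu\otimes\nu$.
Proposition~\ref{P-pos} and (d) then give
\[
A_L(\nu,\nu)\le\sum_{k\ge1}\frac{q^k(\nu,\nu)}{2k}=G(\nu,\nu)
=\langle\varphi,\varphi\rangle .
\]
Together with \eqref{e-A}, this proves the theorem for elementary $\varphi$.

For $\varphi$ of class $\cC^1$, it suffices to find elementary functions
$\varphi_i$ such that $\psi_i=\varphi-\varphi_i$ tends to $0$ uniformly, with
$\langle\psi_i,\psi_i\rangle\to0$ and $\Lip(\psi_i)\to0$. At an infinite place
this is the density of smooth functions in $\cC^1$. At a finite place,
interpolate $\varphi$ affinely on finer and finer subdivisions of its subtree,
and extend so as to be locally constant outside. Then $\psi_i$ and its
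derivative along the subtree tend uniformly to $0$. Suppose that the subtree
lies within distance $R$ of $\zeta$. If $x,y$ are classical and
$\dist(x,y)<e^{-R}$, then $[x,y]$ misses the subtree by (b), so
$\psi_i(x)=\psi_i(y)$. Thus $\Lip(\psi_i)\le2e^R\sup|\psi_i|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
For the metric $\dist$, the sphere has area $\pi$ and diameter $\pi/2$. The
Dirichlet integral is conformally invariant, so
$\langle\varphi,\varphi\rangle\le\frac12\Lip(\varphi)^2$. Let $Y\ge0$ be half
the right side of \eqref{e-A}. Theorem~\ref{T3} and the trivial bound give
\[
\left|\int\varphi\,d\mu_v\right|
\le\Lip(\varphi)\min\Bigl\{\frac\pi2,\ \frac1n+\sqrt Y\Bigr\}
\le\Lip(\varphi)\Bigl(Y+\frac5n\Bigr)^{1/2}.
\]
For the last step, use the first entry of the minimum if $Y>4$ and the second
otherwise. The term $5/n$ is absorbed by enlarging $C$.
\end{proof}

\subsection{Two examples}\label{S-example}
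Fix a place $v$ and take $\rho_w=\lambda_w$ for all $w\ne v$. Let $F_n$ be the
set of $n$-th roots of unity, $n\ge2$. By the product formula,
\[
h_\rho(F_n)=N_v\bigl(\tfrac12(\rho_v,\rho_v)_v-([F_n],\rho_v)_v\bigr).
\]

Suppose that $v$ is infinite. The Lipschitz function
$\psi(re^{i\theta})=\min\{r,1/r\}\cos\theta$ satisfies
$\Delta\psi=-2\cos\theta\cdot\lambda_v$ and $\langle\psi,\psi\rangle=1$. For
$0<t\le1$, take
\[
\rho_v=\lambda_v-\tfrac t2\Delta\psi=(1+t\cos\theta)\,\lambda_v .
\]
Then $\int\log|z-y|\,d\rho_v(y)=\log^+|z|-\frac t2\psi(z)$. It follows that
$([F_n],\rho_v)_v=0$ and $(\rho_v,\rho_v)_v=t^2/4$, so
\[
h_\rho(F_n)=\frac{N_vt^2}8,\qquad
\left|\int\psi\,d([F_n]-\rho_v)\right|=\frac t2
=\left(\frac{2h_\rho(F_n)}{N_v}\right)^{1/2}\langle\psi,\psi\rangle^{1/2}.
\]
Fix a smooth $\varphi$ equal to $\psi$ on the unit circle, and let
$n\to\infty$. The two estimates without square roots would give
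$t/2\le N_vt^2\Lip(\varphi)/8$ and
$t/2\le N_vt^2\langle\varphi,\varphi\rangle/8$. Both fail for small $t$.
Moreover, $\psi$ is a limit of smooth functions, uniformly and in the
Dirichlet seminorm. Letting $n\to\infty$ for each of these functions and then
passing to the limit, we see that the coefficient $2/N_v$ in Theorem~\ref{T3}
cannot be lowered, whatever the value of $C$.

Suppose that $v$ is finite. Let $\xi$ be the point given by the disc
$|z|\le e^{-1}$, and take $\rho_v=[\xi]$ and $\varphi=G_v(\cdot,\xi)$. Then
$\rho_v=\lambda_v-\Delta\varphi$ has a Lipschitz potential,
$h_\rho(F_n)=N_v/2$ and $\langle\varphi,\varphi\rangle=1$. Also $\varphi=0$ on
$F_n$ and $\varphi(\xi)=1$. Both sides of the inequality in Theorem~\ref{T3}
therefore tend to $1$, and the coefficient is again optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{FRL07}

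\bibitem[BP05]{BP} M.~Baker and C.~Petsche, \emph{Global discrepancy and small
points on elliptic curves}, Int. Math. Res. Not. (2005), no.~61, 3791--3834.

\bibitem[BR06]{BR} M.~Baker and R.~Rumely, \emph{Equidistribution of small
points, rational dynamics, and potential theory}, Ann. Inst. Fourier
\textbf{56} (2006), 625--688.

\bibitem[BR10]{BRbook} M.~Baker and R.~Rumely, \emph{Potential theory and
dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, Amer.
Math. Soc., 2010.

\bibitem[Bi97]{Bilu} Yu.~Bilu, \emph{Limit distribution of small points on
algebraic tori}, Duke Math. J. \textbf{89} (1997), 465--476.

\bibitem[BB25]{BB} D.~Bilyk and J.~S.~Brauchart, \emph{On the lower bounds for
the spherical cap discrepancy}, arXiv:2502.15984.

\bibitem[Br25]{Brauchart} J.~S.~Brauchart, \emph{Inner product expansions for
logarithmic and Riesz $s$-energy}, Section~2 of M.~Manskova, \emph{Open
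problems UP24}, arXiv:2504.04845.

\bibitem[CL06]{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur
les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006),
215--235.

\bibitem[DNS16]{DNS} C.~D'Andrea, M.~Narv\'aez-Clauss and M.~Sombra,
\emph{Quantitative equidistribution of Galois orbits of small points in the
$N$-dimensional torus}, arXiv:1606.04299.

\bibitem[FRL06]{FRL} C.~Favre and J.~Rivera-Letelier,
\emph{\'Equidistribution quantitative des points de petite hauteur sur la
droite projective}, Math. Ann. \textbf{335} (2006), 311--361;
arXiv:math/0407471.

\bibitem[FRL07]{FRLc} C.~Favre and J.~Rivera-Letelier, Corrigendum to the
preceding article, Math. Ann. \textbf{339} (2007), 799--801.

\bibitem[Fi17]{Fili} P.~Fili, \emph{A metric of mutual energy and unlikely
intersections for dynamical systems}, arXiv:1708.08403.

\bibitem[GV25]{GV} T.~Gauthier and G.~Vigny, \emph{Quantitative
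equidistribution of periodic points for rational maps}, arXiv:2505.02608.

\bibitem[Ha79]{Haagerup} U.~Haagerup, \emph{An example of a non nuclear
$C^*$-algebra, which has the metric approximation property}, Invent. Math.
\textbf{50} (1979), 279--293.

\bibitem[La88]{Lang} S.~Lang, \emph{Introduction to Arakelov theory},
Springer, 1988.

\bibitem[Ok13]{Okuyama} Y.~Okuyama, \emph{Algebraic zeros divisors on the
projective line having small diagonals and small heights and their application
to adelic dynamics}, arXiv:1307.0887.

\bibitem[Ra95]{Ransford} T.~Ransford, \emph{Potential theory in the complex
plane}, Cambridge Univ. Press, 1995.

\bibitem[Sc42]{Schoenberg} I.~J.~Schoenberg, \emph{Positive definite functions
on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem[St01]{Steinwart} I.~Steinwart, \emph{On the influence of the kernel
on the consistency of support vector machines}, J. Mach. Learn. Res.
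\textbf{2} (2001), 67--93.

\bibitem[SUZ97]{SUZ} L.~Szpiro, E.~Ullmo and S.~Zhang,
\emph{\'Equir\'epartition des petits points}, Invent. Math. \textbf{127}
(1997), 337--347.

\bibitem[Yu08]{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic
varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
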